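# Multiterminal Key Agreement from a Random Oracle without Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For non-interactive key agreement among $k$ users who each make $n$ queries to a random oracle, the best known protocol resists about $n^{k/(k-1)}$ queries, so its advantage fades as the group grows. We show that this decay can be avoided. For every $\varepsilon>0$, there is a protocol that resists $n^{4/3-\varepsilon}$ queries for any fixed number of users, and even for a small power of $n$ users. Four users can resist $n^{3/2}$ queries, up to logarithmic factors. We also prove two converses. The old exponent is optimal if no query follows the discussion, and the exponent $3/2$ is optimal for three or four users whose messages consist of independent puzzles.

## I. Introduction

We study how several users can agree on a secret key when their only resource is a public random oracle and each broadcasts one message, all at the same time. For two users making $n$ queries each, Merkle's puzzles [1] force an eavesdropper to make about $n^2$ queries. Impagliazzo and Rudich [2] proved that the gap is at most polynomial, and Barak and Mahmoody [3] proved that it is at most quadratic. With interaction, the quadratic gap extends to any fixed number of users, since one user can distribute a key under pairwise one-time pads. Without interaction, the best possible gap is unknown.

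Afshar, Couteau, Mahmoody and Sadeghi [4] initiated the study of this problem and obtained security $n^{k/(k-1)}$ for $k$ users. Other constructions use further resources. Four users can obtain a quadratic gap with a generic group [4] or under algebraic assumptions [5]. Protocols for larger groups are known in other resource-bounded models [6] and from obfuscation [7]. With a random oracle alone, we know of no improvement on [4]. It has been open whether the exponent $k/(k-1)$ is optimal, and even whether the exponent must tend to $1$ as $k$ grows.

We answer both questions in the negative. Two steps in our proofs use the lamination technique that Chan, Mukherjee, Kashyap and Zhou [8] used to bound discussion rates for hypergraphical sources. It replaces a family of overlapping sets by the chain of level sets of a weight vector. We first use it for a converse, which shows that any improvement on [4] must query the oracle *after* the discussion. We then give a protocol in which a similar chain appears. The users search a recursive structure, a weight vector records how much work each user must save, and every level set of this vector is split evenly at each step. This gives the exponent $4/3-\varepsilon$ for every $k$, and $3/2$ for $k=4$, improving on [4] for all $k\ge4$. The splitting problem turns out to be Berlekamp's problem of coding with feedback [9], whose threshold $1/3$ is the gain in the exponent.

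## II. Motivation

We begin with an informal account of the obstacle and of the way around it. If the users query fixed sets of points, the answers form a hypergraphical source: each answer is an independent variable seen by the users who asked for it. By [8, Theorem 4.3], variables that each miss some user give zero key rate at zero discussion rate. The users learn which points they share only after their single broadcast, when no discussion remains. The protocol of [4] accordingly uses a point queried by *all* users. Such a point is likely to exist only if the domain has size at most about $n^{k/(k-1)}$.

This reasoning ignores the queries that can follow the broadcast. Say that a user *marks* a position by publishing its hash value, without saying which position was hashed. The user knows all her own marks. Anyone else can test a position with one query.

Consider four users and $\gamma^2$ blocks. Each block has a left half and a right half, each made of $\gamma$ cells. A left cell holds one position of user 1 and one of user 2. A right cell holds one position of user 3 and one of user 4. Every position is marked with probability $1/\gamma$, so each user makes about $\gamma^2$ marks. Call a cell good if both its positions are marked, a half good if it contains a good cell, and a block good if both halves are good. About one block is good, and its marks will determine the key.

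User 1 tests the partner position of each of her marks and finds about $\gamma$ good left halves. She then searches the corresponding right halves exhaustively. Both steps take $O(\gamma^2)$ queries, and the other users proceed symmetrically. The eavesdropper has no marks to start from, and we will show that she needs $\Omega(\gamma^3)$ queries. With $n\approx\gamma^2$, this is $n^{3/2}$, whereas [4] gives $n^{4/3}$.

Repeating the pairing gives only the exponent $1+1/\lceil\log_2k\rceil$. To stop the decay, we will let the users accumulate their savings in many small steps.

## III. Problem formulation

Let $V:=[k]=\{1,\dots,k\}$ be the set of users, with $k\ge2$. Everyone can query a uniformly random function $\mathsf O$ from a finite set to $\{0,1\}^b$. A protocol has three phases.

*Private computation:* Each user draws private coins and queries $\mathsf O$ adaptively.

*Public discussion:* Each user $i$ broadcasts one message $\mathsf F_i$, computed without seeing the other messages.

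*Key generation:* Each user $i$ reads all the messages, may query $\mathsf O$ again, and outputs $\mathsf K_i\in\{0,1\}^\lambda$.

The protocol has *cost* $n$ if no user ever makes more than $n$ queries in total. Its *error* is the probability that the keys are not all equal. It is *offline* if there are no queries during key generation, as in the random-oracle protocol of [4].

An eavesdropper receives the messages and a challenge, which is $\mathsf K_1$ in one experiment and an independent uniform string in the other. She has unlimited computation and makes at most $q$ classical queries. Her *advantage* is the difference between her acceptance probabilities in the two experiments.

**Definition 3.1.** An exponent $\sigma$ is *achievable* for $k=k(n)$ users if, for all large $n$, there is a protocol of cost $n$ with $b$ polylogarithmic in $n$, error $n^{-\omega(1)}$, and advantage at most
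$$q\,n^{-\sigma}+n^{-\omega(1)}\quad\text{for every } q. \tag{3.1}$$
For fixed $k$, the supremum of the achievable exponents is denoted by $\sigma^*(k)$.

The known bounds [3], [4] are $k/(k-1)\le\sigma^*(k)\le2$. We will describe our protocols in the following abstraction of Merkle's puzzles.

**Definition 3.2.** A *mark protocol* has a finite set of positions $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_k$. Each $x\in\Omega$ carries a mark bit $\mathsf M_x\sim\operatorname{Bernoulli}(p_x)$ and a uniform label $\mathsf Y_x\in\{0,1\}^\lambda$, all independent. A query to $x$ returns $(\mathsf M_x,\mathsf Y_x)$. There are no messages. User $i$ has private coins, sees the mark bits of $\Omega_i$ for free, and computes $\mathsf K_i$ by adaptive queries. The cost is $n$ if every user $i$ makes at most $n$ queries and $\sum_{x\in\Omega_i}p_x\le n$.

Error and advantage are defined as before. Let $\sigma_{\mathrm M}(k)$ be the analogue of $\sigma^*(k)$ for mark protocols with $|\Omega|$ polynomial and $\lambda$ polylogarithmic in $n$.

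**Proposition 3.1.** For every integer $\tau\ge1$, a mark protocol of cost $n$ gives a random-oracle protocol of cost $4n$ with $b=\tau+\lambda$. The error and the advantage each increase by at most $2\xi$, where
$$\xi:=ke^{-n}+3n(3kn+|\Omega|)\,2^{-\tau}. \tag{3.2}$$
In particular, $\sigma^*(k)\ge\sigma_{\mathrm M}(k)$.

*Proof.* Write $\mathsf O(x)=(\mathsf T_x,\mathsf Y_x)$, where the tag $\mathsf T_x$ has $\tau$ bits. User $i$ samples the marks of $\Omega_i$ and queries the marked positions, stopping after $3n$ of them. She pads their tags to a list of length $3n$ with uniform strings, shuffles the list and broadcasts it. During key generation, $x\in\Omega_i$ is treated as marked iff $\mathsf T_x$ is on list $i$.

Call an execution regular if no user has more than $3n$ marks, no list has a repeated entry, and no unmarked position has its tag on its owner's list. The number $\mathsf N$ of marks of a user satisfies
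$$\Pr[\mathsf N>3n]\le8^{-n}\,\mathbb E\,2^{\mathsf N}\le(e/8)^n\le e^{-n}.$$
By a union bound, an execution is regular except with probability $\xi$. A regular execution produces the keys of the mark protocol.

Condition on the marks, the labels and regularity. Each list is then a uniform sequence of distinct strings. The marked positions receive distinct uniformly chosen entries of their owner's list, and the remaining tags are independent and uniform outside that list. An eavesdropper on the mark protocol can draw the lists first and assign tags in this way as positions are queried, using one query for each oracle query. This simulates each of the two experiments within total variation distance $\xi$. ∎

## IV. Main results

We use lamination in the form employed in [8], which is Edmonds' greedy theorem.

**Proposition 4.1** ([10, Theorem 44.3])**.** Let $f$ be submodular on the subsets of a finite set $S$, with $f(\emptyset)=0$. For $\mu:2^S\to\mathbb R_+$, put $y_s:=\sum_{A\ni s}\mu(A)$. Enumerate $S$ so that $y_{s_1}\ge\dots\ge y_{s_N}$, and set $y_{s_{N+1}}:=0$. Then
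$$\sum_{A\subseteq S}\mu(A)f(A)\ \ge\ \sum_{j=1}^N(y_{s_j}-y_{s_{j+1}})\,f(\{s_1,\dots,s_j\}). \tag{4.1}$$

Our first result identifies what limits the earlier protocol. Let $h_2$ denote the binary entropy function.

**Theorem 4.1.** Consider an offline protocol of cost $n$ and error $\delta\le1/2$, and let $\mathsf B$ be the first bit of $\mathsf K_1$. For every integer $t\ge1$, an eavesdropper can use the messages and at most $(k-1)tn$ queries to compute a variable $\mathsf W$ with
$$H(\mathsf B\mid\mathsf W)\le\frac{nb}{t^{k-1}}+k\,h_2(\delta). \tag{4.2}$$

*Proof.* See Appendix A. ∎

Taking $t$ to be a large constant times $(nb)^{1/(k-1)}$ makes $\mathsf B$ predictable, which gives the following.

**Corollary 4.1.** For fixed $k$, offline protocols achieve no exponent above $k/(k-1)$.

The example in Section II escapes this bound because its users search after the discussion, in different orders. The next definition specifies such orders in general.

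**Definition 4.1.** For integers $m,D\ge1$, an *$(m,D)$-schedule* is a complete binary tree of depth $D$ whose nodes carry weight vectors $w\in\mathbb Z_{\ge0}^V$, subject to the following rules.

1. The root has weights $(m,\dots,m)$.
2. Each inner node $v$ has a partition $V=V_0\sqcup V_1$. In its child $va$, for $a\in\{0,1\}$, user $i$ has weight $w_i$ if $i\in V_a$, and $\max\{w_i-1,0\}$ otherwise.
3. At each leaf, at most one user has positive weight. That user *owns* the leaf. If there is none, user 1 owns it.

Each node will stand for a search problem. Weight $w_i$ means that user $i$ must solve it about $\gamma^{w_i}$ times faster than exhaustive search. A user in $V_a$ tries child $va$ first and needs the other child only about once in $\gamma$ attempts, so she can afford one unit less weight there. At a leaf, only the owner of the marks can save work.

**Theorem 4.2.** Suppose an $(m,D)$-schedule exists for $k$ users. For all integers $\gamma\ge16$ and $L,\lambda\ge1$, there is a mark protocol with cost
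$$n=5L^2(8\gamma)^D,$$
with $|\Omega|\le n\gamma^m$, with error at most $(2k+1)e^{-L}$, and with advantage at most
$$\frac{2^{D+2}\,q}{\gamma^{D+m}}+(2k+1)e^{-L}. \tag{4.3}$$

*Proof.* See Appendix B. ∎

For large $\gamma$, the exponent approaches $1+m/D$. The example in Section II is the $(1,2)$-schedule that splits $(1,1,1,1)$ into $(1,1,0,0)$ and $(0,0,1,1)$, and then into unit vectors.

To make $m/D$ large, we want to split every level set $\{i:w_i\ge r\}$ evenly. These sets form a chain, so one partition does this for all of them: sort the users and assign them alternately to $V_0$ and $V_1$.

**Theorem 4.3.** The alternating rule gives a $(1,\lceil\log_2k\rceil)$-schedule. It also gives an $(m,D)$-schedule whenever
$$3m\le D-\sqrt{2D\ln k}. \tag{4.4}$$

*Proof.* See Appendix C. ∎

A schedule is the same object as a binary feedback code of length $D$ with $k$ messages that corrects $m-1$ errors. The threshold $1/3$ is due to Berlekamp [9], and Spencer and Winkler [11] showed that the alternating rule attains it. We claim neither as new, and include a short proof by lamination to have the explicit form (4.4). Combining it with Theorem 4.2 gives our main result.

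**Theorem 4.4.** In the random oracle model:

(a) For every $\varepsilon>0$, there is $\eta>0$ such that the exponent $4/3-\varepsilon$ is achievable for any number $k\le n^\eta$ of users. In particular,
$$\sigma^*(k)\ge\sigma_{\mathrm M}(k)\ge4/3\quad\text{for every fixed }k.$$

(b) For $k\le4$, there is a protocol of cost $n$ with error $n^{-\omega(1)}$ and advantage $O(q\,n^{-3/2}\log^6n)+n^{-\omega(1)}$. In particular, $\sigma^*(k)\ge\sigma_{\mathrm M}(k)\ge3/2$ for $k\le4$.

*Proof.* Apply Theorem 4.2 and Proposition 3.1 with $L=\lambda=\lceil\ln^2n\rceil$ and $\tau=2L$. The resulting cost is $20L^2(8\gamma)^D$. In both cases below, this cost is $\Theta(n)$, and $k$ and $|\Omega|$ are polynomial in $n$. Hence $\xi$ and $(2k+1)e^{-L}$ are $n^{-\omega(1)}$.

For (a), fix $\gamma\ge16$ and $\eta$ with $2\eta\ln(8\gamma)<1$. Let $D$ be the largest integer for which the cost is at most $n$, so that $D=(1-o(1))\ln n/\ln(8\gamma)$. By Theorem 4.3, we may take
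$$m=\Big\lfloor\tfrac13\big(D-\sqrt{2D\eta\ln n}\big)\Big\rfloor.$$
Then
$$\lim_{n\to\infty}\frac{\ln(\gamma^{D+m}/2^{D+2})}{\ln n}
=\frac{\frac13\big(4-\sqrt{2\eta\ln(8\gamma)}\big)\ln\gamma-\ln2}{\ln(8\gamma)}.$$
This exceeds $4/3-\varepsilon$ if we first choose $\gamma$ large and then $\eta$ small.

For (b), use the $(1,2)$-schedule above, omitting users if $k<4$. Take the largest $\gamma$ for which the cost is at most $n$. Then $\gamma^3=\Omega(n^{3/2}/L^3)$, and (4.3) gives the claim. ∎

No other way of searching the marks can improve the exponent in (b).

**Theorem 4.5.** Consider a mark protocol for $k\ge3$ users with cost $n$ and error $\delta$. For every integer $t\ge1$, an eavesdropper making at most $6tn$ queries can output $\mathsf K_1$ with probability at least
$$1-\frac{4n}{t^2}-(n+2)\delta. \tag{4.5}$$

*Proof.* See Appendix D. ∎

Taking $t=\lceil10\sqrt n\rceil$ gives an exact characterization for three and four users.

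**Corollary 4.2.** We have $\sigma_{\mathrm M}(3)=\sigma_{\mathrm M}(4)=3/2$, and $4/3\le\sigma_{\mathrm M}(k)\le3/2$ for every $k\ge5$.

## V. Extensions and challenges

Theorem 4.4 shows that $k/(k-1)$ is not the optimal exponent for any $k\ge4$, and that the optimal exponent stays bounded away from $1$. It does not determine $\sigma^*(k)$. For $k\ge3$ and protocols outside the classes covered by Theorems 4.1 and 4.5, the best upper bound remains $2$. The proof of Theorem 4.5 changes one mark at a time, and we do not know how to do this when a message ties a user's oracle answers together.

For $k\ge5$, there is a gap even for mark protocols. Berlekamp's converse [9] gives $m/D\le1/3+o(1)$ for long schedules with at least three users. Exceeding $4/3$ by a fixed amount for all $k$ would therefore require more than a better schedule.

Our security proof concerns one fixed group and classical queries. It would be interesting to extend it to overlapping groups with corrupted members, and to quantum eavesdroppers.

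## Appendix A. Proof of Theorem 4.1

The counting resembles the lower bound for key predistribution in [12].

For each user $i\ge2$, the eavesdropper runs the first two phases of $t-1$ independent copies on the real oracle. Number the real user as copy $t$. Each $j=(j_2,\dots,j_k)\in[t]^{k-1}$ defines a session between user 1 and copy $j_i$ of each user $i\ge2$. Every session is distributed as an honest execution. Let $\mathsf B^i_j$ be the first key bit of the party playing user $i$ in session $j$.

For $2\le i\le k+1$, define the chain of sets
$$J_i:=\{j: j_2=\dots=j_{i-1}=t\}.$$
Thus $J_2$ contains all sessions, and $J_{k+1}$ contains only the real one. Let $\mathsf W_2$ consist of the messages of user 1 and of all copies, and set
$$\mathsf W_{i+1}:=\big(\mathsf W_i,\ \mathsf B^i_{J_i\setminus J_{i+1}}\big).$$
The eavesdropper can compute $\mathsf W:=\mathsf W_{k+1}$ without further queries, since the protocol is offline and she runs user $i$ in every session of $J_i\setminus J_{i+1}$. For $2\le i\le k$, put
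$$e_i:=H(\mathsf B^i_{J_i}\mid\mathsf W_i)/|J_i|.$$

Let $\mathsf X$ consist of the coins and oracle answers of user 1, and let $\mathsf R$ consist of the coins of all copies. User 1's coins are independent of $(\mathsf O,\mathsf R)$ and her answers have at most $nb$ bits, so $I(\mathsf X;\mathsf O,\mathsf R)\le nb$. Each message is a function of one of the two arguments, so conditioning on $\mathsf W_2$ does not increase this mutual information. Therefore
$$H(\mathsf B^2_{J_2}\mid\mathsf W_2)
=I(\mathsf X;\mathsf B^2_{J_2}\mid\mathsf W_2)+H(\mathsf B^2_{J_2}\mid\mathsf X,\mathsf W_2)
\le nb+|J_2|\,h_2(\delta). \tag{A.1}$$
The first term is bounded by data processing. The second is bounded by Fano's inequality, since $(\mathsf X,\mathsf W_2)$ determines every $\mathsf B^1_j$.

Next, split $\mathsf B^i_{J_i}$ into slices $\mathsf C_1,\dots,\mathsf C_t$ according to $j_i$. Apply (4.1) to $f(A):=H(\mathsf C_A\mid\mathsf W_i)$, with unit mass on each set $[t]\setminus\{s\}$. All weights equal $t-1$, so
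$$\sum_{s=1}^tH(\mathsf C_s\mid\mathsf C_{[t]\setminus\{s\}},\mathsf W_i)
=t f([t])-\sum_{s=1}^tf([t]\setminus\{s\})\le f([t]).$$
Permuting the copies of user $i$ preserves the joint distribution and only reorders the entries of $\mathsf W_i$. The summands on the left are therefore equal. The summand $s=t$ gives
$$H(\mathsf B^i_{J_{i+1}}\mid\mathsf W_{i+1})\le|J_{i+1}|\,e_i. \tag{A.2}$$

By (A.2) and Fano's inequality, $e_{i+1}\le e_i+h_2(\delta)$ for $i<k$, and $H(\mathsf B\mid\mathsf W)\le e_k+h_2(\delta)$. Together with (A.1), this proves (4.2). ∎

## Appendix B. Proof of Theorem 4.2

Every position will be marked with probability $p:=\gamma^{-m}$. Define
$$P_0:=1-(1-p)^{\gamma^{m-1}},\qquad
c_h:=\Big\lfloor\frac1{\gamma P_{h-1}^2}\Big\rfloor,\qquad
P_h:=1-(1-P_{h-1}^2)^{c_h}.$$
Then
$$\frac1{2\gamma}\le P_h\le\frac1\gamma,\qquad c_h\le4\gamma,\qquad c_hP_{h-1}\le2. \tag{B.1}$$
Indeed, by induction, each $P_h$ has the form $1-(1-z)^c$ with $y:=cz\in[\gamma^{-1}-\gamma^{-2},\gamma^{-1}]$, and so it lies between $y-y^2/2$ and $y$. The bounds on $c_h$ follow from $P_{h-1}\ge1/(2\gamma)$.

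To each node $v$ of the schedule, associate a formula $\Phi_v$ in the mark bits, together with a *witness* that is defined when the formula is true.

- At a leaf, $\Phi_v$ is the OR of the mark bits of $\gamma^{m-1}$ positions belonging to the owner. Its witness is the first marked position.
- At a node of height $h\ge1$,
$$\Phi_v:=\bigvee_{j=1}^{c_h}\big(\Phi^{(j)}_{v0}\wedge\Phi^{(j)}_{v1}\big), \tag{B.2}$$
where all the copies use disjoint positions. Its witness is the union of the two witnesses in the first true conjunction.

A formula of height $h$ is true with probability $P_h$, and its witness has $2^h$ positions.

The protocol uses $2\gamma L$ disjoint copies of the root formula. By (B.1),
$$|\Omega|\le2\gamma L\,(8\gamma)^D\gamma^{m-1}\le n\gamma^m,$$
so the expected number of marks is at most $n$. Let $\mathsf K^*$ be the XOR of the labels on the witness of the first true root copy. If no copy is true, let $\mathsf K^*$ be an independent uniform string. This happens with probability at most $(1-1/(2\gamma))^{2\gamma L}\le e^{-L}$.

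User $i$ evaluates all root copies recursively. At a leaf, she makes no query if she is the owner, and queries every position otherwise. At an inner node $v$ with $i\in V_a$, she evaluates $\Phi^{(j)}_{va}$ for every $j$, and evaluates its partner whenever it is true. This yields the value and the witness. Finally, she queries the $2^D$ labels that determine $\mathsf K^*$.

She stops and outputs $0^\lambda$ if no root copy is true, or if the evaluation would need more than $4L^2(7\gamma)^D$ queries. Her total number of queries is therefore at most $n$.

**Lemma B.1.** Each user exceeds the evaluation budget with probability at most $2e^{-L}$.

*Proof.* We use the Orlicz norm $\|\mathsf T\|:=\inf\{s>0:\mathbb Ee^{|\mathsf T|/s}\le2\}$, which satisfies the triangle inequality. Let $\mathsf T_v$ be the number of queries that user $i$ needs to evaluate $\Phi_v$ without a budget. We claim that, if $v$ has height $h$ and weights $w$, then
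$$\|\mathsf T_v\|\le2\cdot7^h\,\gamma^{h+m-1-w_i}. \tag{B.3}$$
At a leaf, either $\mathsf T_v=0$, or $w_i=0$ and $\mathsf T_v=\gamma^{m-1}$. The claim holds because $e^{1/2}<2$.

At an inner node, put $s:=2\cdot7^{h-1}\gamma^{h+m-1-w_i}$. Write $\mathsf T_v=\mathsf T'+\mathsf T''$, where $\mathsf T'$ counts the queries for the formulas evaluated first and $\mathsf T''$ those for their partners.

In a formula evaluated first, the user still has weight $w_i$. By induction, $\|\mathsf T'\|\le c_hs/\gamma\le4s$.

In a partner, her weight is at least $w_i-1$, so its cost has norm at most $s$. This cost is incurred on an independent event of probability $P_{h-1}$, and different conjunctions are independent. Hence
$$\mathbb Ee^{\mathsf T''/s}\le(1+P_{h-1})^{c_h}\le e^2.$$
Jensen's inequality gives $\mathbb Ee^{\mathsf T''/(3s)}\le e^{2/3}<2$. Thus $\|\mathsf T_v\|\le7s$, which proves (B.3).

At the root, $w_i=m$. The total cost of all root copies therefore has norm at most $4L(7\gamma)^D$, and Markov's inequality completes the proof. ∎

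It follows that all users output $\mathsf K^*$, except with probability $(2k+1)e^{-L}$.

For secrecy, we track a Hellinger-type distance through the formula. The step at a conjunction is a form of the cut-and-paste property [13], which was applied to AND–OR trees in [14].

**Lemma B.2.** An algorithm that starts with no information about the marks and makes at most $q$ queries has probability at most $2^{D+2}q\gamma^{-D-m}$ of querying the whole witness of some true root copy.

*Proof.* Fix the labels and the algorithm's coins, so that it becomes a decision tree on the marks. For a subformula $\varphi$, let $\pi_\varphi$ be the probability that $\varphi$ is true given the final transcript, and put
$$\Delta_\varphi:=\mathbb E\big(\sqrt{\pi_\varphi}-\sqrt{\mathbb E\pi_\varphi}\big)^2.$$
Given the transcript, the unqueried marks keep their product distribution. Disjoint subformulas are therefore independent both before and after conditioning. We bound $\Delta_\varphi$ in three cases.

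*A single position $x$.* Whether $x$ is queried does not depend on $\mathsf M_x$. Hence
$$\Delta_x=\Pr[x\text{ is queried}]\,\big(p(1-\sqrt p)^2+(1-p)p\big)\le2p\Pr[x\text{ is queried}]. \tag{B.4}$$

*A disjunction of $\varphi_1,\dots,\varphi_c$.* Define $g(s):=\big(1-\prod_j(1-s_j^2)\big)^{1/2}$ on $[0,1]^c$. This function maps $(\sqrt{\pi_{\varphi_j}})_j$ to $\sqrt{\pi_\varphi}$, and maps $(\sqrt{\mathbb E\pi_{\varphi_j}})_j$ to $\sqrt{\mathbb E\pi_\varphi}$. Away from the origin,
$$|\nabla g(s)|^2=\frac{\sum_js_j^2\prod_{l\ne j}(1-s_l^2)^2}{1-\prod_j(1-s_j^2)}\le1.$$
To see the inequality, take independent events with probabilities $s_j^2$. The numerator is at most the probability that exactly one occurs, and the denominator is the probability that at least one occurs. Since $g$ is continuous, it is $1$-Lipschitz, and
$$\Delta_\varphi\le\sum_j\Delta_{\varphi_j}. \tag{B.5}$$

*A conjunction of $\varphi_0$ and $\varphi_1$.* Both have the same prior probability $P\le1/\gamma$. Their posteriors satisfy $\pi_\varphi=\pi_0\pi_1$, $\mathbb E\pi_0=\mathbb E\pi_1=P$ and $\mathbb E\pi_0\pi_1=P^2$. Thus
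$$\Delta_\varphi=2P^2-2P\,\mathbb E\sqrt{\pi_0\pi_1}
=P\,\mathbb E(\sqrt{\pi_0}-\sqrt{\pi_1})^2
\le\frac2\gamma(\Delta_{\varphi_0}+\Delta_{\varphi_1}). \tag{B.6}$$

Every position lies below exactly $D$ conjunctions. By (B.4)–(B.6), the sum of $\Delta_\varphi$ over the root copies is at most $(2/\gamma)^D\,2pq$. If the whole witness of a root copy has been queried, its posterior is $1$, and the square inside its $\Delta_\varphi$ is at least $(1-\gamma^{-1/2})^2>1/2$. Markov's inequality gives the lemma. ∎

Now compare the challenge $\mathsf K^*$ with a uniform challenge. Fix the marks and the eavesdropper's coins. If no root copy is true, the two experiments coincide. Otherwise, for any set of positions that does not contain the whole witness, the labels on that set and $\mathsf K^*$ are jointly uniform. Every transcript that omits part of the witness therefore has the same probability in both experiments.

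The advantage against $\mathsf K^*$ is consequently at most the probability of querying the whole witness under the uniform challenge, which Lemma B.2 bounds. Adding $\Pr[\mathsf K_1\ne\mathsf K^*]$ proves (4.3). ∎

## Appendix C. Proof of Theorem 4.3

At a node, let $\ell_i$ count the steps on the path from the root that went to a child $va$ with $i\notin V_a$. Then $w_i=\max\{m-\ell_i,0\}$. Sort the counts as $\ell_{(1)}\le\dots\le\ell_{(k)}$, breaking ties arbitrarily. The alternating rule puts the odd ranks in $V_0$ and the even ranks in $V_1$. We must show that $\ell_{(2)}\ge m$ at every leaf.

Each step reduces the number of zero counts to at most half, rounded up. This proves the statement for $m=1$.

For (4.4), fix $\theta\in(0,1)$, and put $\kappa:=(1+\theta^2)/2\ge\theta$. Define
$$y_j:=\theta^{2\ell_{(j)}},\qquad \Psi:=\theta^{\ell_{(1)}}\sum_{j=2}^ky_j.$$

Call $B\subseteq\{2,\dots,k\}$ *balanced* if it contains at least half of every prefix $\{2,\dots,j\}$. For such a set, apply (4.1) with $\mu(\{j\})=y_j$ and the modular function $f(A)=|A\cap B|-|A|/2$. The $y_j$ are non-increasing and $f$ is non-negative on every prefix, so
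$$\sum_{j\in B}y_j\ge\frac12\sum_{j=2}^ky_j. \tag{C.1}$$
Incrementing the counts with ranks in a balanced set leaves rank 1 minimal. By (C.1), it multiplies $\Psi$ by at most $\kappa$.

There are three cases for a step from a node to a child.

- The even ranks are incremented. They form a balanced set.
- The odd ranks are incremented and $\ell_{(1)}=\ell_{(2)}$. The resulting multiset of counts is also obtained by incrementing the balanced set $\{2,3,5,7,\dots\}\cap[k]$.
- The odd ranks are incremented and $\ell_{(1)}<\ell_{(2)}$. Rank 1 stays minimal. The first factor of $\Psi$ is multiplied by $\theta\le\kappa$, and the sum does not increase.

In every case, $\Psi$ is multiplied by at most $\kappa$. At a leaf, we obtain
$$\theta^{3\ell_{(2)}}\le\theta^{\ell_{(1)}+2\ell_{(2)}}\le\Psi\le k\kappa^D.$$
With $\theta=e^{-s}$, we have $\kappa=e^{-s}\cosh s\le e^{-s+s^2/2}$. Hence
$$3\ell_{(2)}\ge D-\frac{sD}2-\frac{\ln k}s.$$
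Choosing $s=\sqrt{2\ln k/D}$ completes the proof. ∎

## Appendix D. Proof of Theorem 4.5

Let $U:=\Omega_1\cup\Omega_2$. For $x\in U$, call the one of users 1 and 2 who does not own $x$ its *non-owner*.

The eavesdropper runs $2t$ rounds. Let $E_s$ be the set of positions she has queried before round $s$. In that round, she performs two simulations.

1. She resamples the marks of $U\setminus E_s$ and runs users 1 and 2 with fresh coins.
2. Separately, she resamples the marks of $\Omega_3\setminus E_s$ and runs user 3 with fresh coins.

In each simulation, all other marks and all labels are the real ones. Whenever a simulated user queries a position, the eavesdropper also queries it, even if she then substitutes a resampled mark. She makes at most $6tn$ queries. Her output is the key of the simulated user 1 in a uniformly chosen round among $t+1,\dots,2t$.

Let $a_s$ be the expected number of marked positions in $U\setminus E_s$ that the real user 3 queries. This sequence is non-increasing. Given the eavesdropper's view before round $s$, the second simulation has the same distribution as the real run of user 3. It therefore finds, in expectation, $a_s$ real marks in $U\cap(E_{s+1}\setminus E_s)$. Since $U$ has at most $2n$ marks in expectation, $\sum_{s\le t}a_s\le2n$. Thus $a_{t+1}\le2n/t$, and
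$$\frac1t\sum_{s=t+1}^{2t}(a_s-a_{s+1})\le\frac{2n}{t^2}. \tag{D.1}$$

The next lemma adapts the resampling argument of O'Donnell, Saks, Schramm and Servedio [15]. We resample along a chain of sets and charge each step to a user who can see the change only by querying it.

**Lemma D.1.** The key of the simulated user 1 in round $s$ differs from the real $\mathsf K_3$ with probability at most $2(a_s-a_{s+1})+(n+1)\delta$.

*Proof.* Condition on the eavesdropper's view before round $s$, all labels, the marks outside $U$, the coins of the real user 3, and the coins of the simulated users 1 and 2. The real marks $\mathsf Z$ and the resampled marks $\mathsf Z'$ on $U\setminus E_s$ are then independent and have the same product distribution. The keys of users 1, 2 and 3 become functions $f_1,f_2,f_3$ of these marks. We must bound $\Pr[f_1(\mathsf Z')\ne f_3(\mathsf Z)]$.

For $x\in U\setminus E_s$, let $\alpha_x$ be the probability that user 3 queries $x$, and let $\beta_x$ be the probability that its non-owner does. Neither event depends on the mark of $x$. With probability $\alpha_xp_x\beta_x$, the position $x$ is queried by the real user 3, is really marked, and is queried by its simulated non-owner. It then contributes to $a_s$ but not to $a_{s+1}$. Averaging over the conditioning gives
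$$\mathbb E\sum_x\alpha_xp_x\beta_x\le a_s-a_{s+1}. \tag{D.2}$$

Let $x_1,x_2,\dots$ be the distinct positions of $U\setminus E_s$ that user 3 queries on $\mathsf Z$, in order. For $0\le j\le n$, obtain $\mathsf Z^j$ from $\mathsf Z$ by replacing the first $j$ of these coordinates with those of $\mathsf Z'$. If there are fewer than $j$, replace all of them.

Given the first $j$ of these queries and their answers, $\mathsf Z^j$ has the original product distribution. In particular, $\mathsf Z^{j-1}$ is independent of $x_j$, and $\mathsf Z^n$ is independent of $f_3(\mathsf Z)$. The probability to be bounded therefore equals $\Pr[f_1(\mathsf Z^n)\ne f_3(\mathsf Z^0)]$.

After averaging over the conditioning, each $\mathsf Z^j$ gives an honest execution of users 1, 2 and 3. Except with probability $(n+1)\delta$, the three keys thus agree on each of $\mathsf Z^0,\dots,\mathsf Z^n$. In that event, if $f_1(\mathsf Z^n)\ne f_3(\mathsf Z^0)$, the common key changes at some step $j$.

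At that step the key of the non-owner of $x_j$ changes. This requires both that the mark of $x_j$ changes and that the non-owner queries $x_j$ on $\mathsf Z^{j-1}$. The probability that these two events occur together at some step is at most
$$\sum_{j=1}^n\sum_x\Pr[x_j=x]\;\beta_x\cdot2p_x(1-p_x)\le2\sum_x\alpha_xp_x\beta_x.$$
Averaging and applying (D.2) proves the lemma. ∎

By (D.1) and Lemma D.1, the eavesdropper's output differs from $\mathsf K_3$ with probability at most $4n/t^2+(n+1)\delta$. Since $\Pr[\mathsf K_1\ne\mathsf K_3]\le\delta$, this proves (4.5). ∎
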